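\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\BB{\mathcal{B}}
\newcommand\eps{\varepsilon}
\newcommand\area{\operatorname{area}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Plane-filling curves with smaller dilation than Sierpi\'nski's curve in the maximum and Manhattan norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The dilation of a plane curve $\gamma$ on $[0,1]$ is the supremum of $\|\gamma(t)-\gamma(s)\|^2/|t-s|$. Sierpi\'nski's curve has dilation $4$, $4$ and $8$ in the maximum, Euclidean and Manhattan norms. Extending a conjecture of Niedermeier, Reinhardt and Sanders (2002), Haverkort and van Walderveen (2010) conjectured that no area-preserving curve does better. We disprove their conjecture for the maximum and Manhattan norms: a rotated Sierpi\'nski curve has dilations exactly $2+7\sqrt2/5$ and $4+14\sqrt2/5$ in these norms. We then show that $4$ and $8$ are also not optimal among continuous maps onto the upright square $[0,1]^2$. The curves constructed for this purpose turn gradually as the scale decreases, and do not preserve area.
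\end{abstract}

\section{Introduction}

In 1912, W. Sierpi\'nski \cite{Sierpinski} described a closed curve which fills a square, and which can be generated by repeatedly halving isosceles right triangles; see \cite{Sagan}. Much later, Niedermeier, Reinhardt and Sanders \cite{NRS} used a discrete version of it, the {\em H-indexing}, to number the processors of a square mesh. They found that it keeps processors with nearby numbers closer together than any numbering known before.

To make this precise, define the {\em $\ell_p$-dilation} of $\gamma:[0,1]\to\RR^2$ by
\[
D_p(\gamma):=\sup_{0\le s<t\le1}\frac{\|\gamma(t)-\gamma(s)\|_p^2}{t-s}.
\]
This is the square of the H\"older constant of exponent $1/2$. It was proposed as a measure of locality by Gotsman and Lindenbaum \cite{GL}. We call $\gamma$ {\em area-preserving} if $\gamma([s,t])$ has area $t-s$ whenever $s<t$. For such curves $D_p$ is the worst-case locality $\mathrm{WL}_p$ of \cite{HW}. Sierpi\'nski's curve $\gamma_0:[0,1]\to[0,1]^2$ is area-preserving, and
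\[
D_\infty(\gamma_0)=4,\qquad D_2(\gamma_0)=4,\qquad D_1(\gamma_0)=8.
\]
For comparison, Hilbert's curve has $D_2=6$ \cite{Bauman}.

It was proved in \cite{NRS} that the constants $4$, $4$, $8$ are optimal among {\em cyclic} numberings of the square mesh, and conjectured that they are optimal among all its numberings. In the closing discussion of \cite{HW}, Haverkort and van Walderveen extended the conjecture to curves filling a region of any shape.

\begin{conjecture}\label{conj}
Every area-preserving curve $\gamma:[0,1]\to\RR^2$ satisfies $D_\infty(\gamma)\ge4$, $D_2(\gamma)\ge4$ and $D_1(\gamma)\ge8$.
\end{conjecture}

Several results point in this direction. The bound $D_\infty\ge4$ holds for curves obtained by recursive subdivision along a regular axis-parallel grid \cite[Theorem 4]{HW}. For arbitrary numberings of the mesh, the lower bounds $3.25$, $3.25$ and $6.5$ are given in \cite{NRS}. Shchepin and Mychka \cite{SM} considered the related problem for all maps of $[0,1]$ onto $[0,1]^2$, area-preserving or not, and proved $D_2\ge3.625$. The computer searches of \cite{HW} and of Malykhin and Shchepin \cite{MS} produced no curve better than $\gamma_0$; see \cite{MS} for a table of the Euclidean records. As far as we know, none of the three values has been improved in either problem.

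Here we improve the first and third values in both problems. For regions of arbitrary shape it is enough to rotate $\gamma_0$, because the directions in which it attains its Euclidean dilation are not dense. For the upright square this is not available, and most of the paper is spent on a construction which carries out the rotation a little at a time, over many scales.

\section{Main results}

Our first theorem disproves the first and third assertions of Conjecture \ref{conj}.

\begin{theorem}\label{thm:rotated}
Let $R$ be the rotation through $\pi/8$. The closed, area-preserving curve $\gamma=R\circ\gamma_0$ satisfies $D_2(\gamma)=4$,
\[
D_\infty(\gamma)=2+\frac{7\sqrt2}{5}=3.9798\ldots,\qquad
D_1(\gamma)=4+\frac{14\sqrt2}{5}=7.9597\ldots.
\]
\end{theorem}

The second theorem shows that the region need not be tilted.

\begin{theorem}\label{thm:square}
There are continuous maps $\gamma$ and $\gamma'$ of $[0,1]$ onto $[0,1]^2$ such that $D_\infty(\gamma)<4$ and $D_1(\gamma')<8$.
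\end{theorem}

Neither of these curves can be closed, as one sees by considering the corners of the square. Ordering the points of the square by their first visits gives the following.

\begin{corollary}\label{cor}
There are a constant $c<4$ and a linear order on $[0,1]^2$ such that $\sum_i\|y_{i+1}-y_i\|_\infty^2\le c$ for every finite increasing sequence $(y_i)$. The same holds for the $\ell_1$-norm with a constant $c<8$.
\end{corollary}

\begin{remark}
The margin in Theorem \ref{thm:square} is very small, and we do not compute it. Since the curves in that theorem do not preserve area, they do not give bijective numberings of the mesh. We therefore leave open the original conjecture of \cite{NRS} for the upright square mesh, as well as the Euclidean case of Conjecture \ref{conj}. Corollary \ref{cor} does show that, in the maximum and Manhattan norms, the mesh conjecture cannot be proved just by adding up squared distances along the order.
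\end{remark}

Section \ref{sec:prelim} collects facts about Sierpi\'nski's curve, and Section \ref{sec:rotated} deduces Theorem \ref{thm:rotated} from them. Theorem \ref{thm:square} takes four steps. In Section \ref{sec:arches} we find the arcs on which the $\ell_\infty$-dilation is nearly attained. In Section \ref{sec:deform} we deform the curve inside one triangle, so that its pieces turn by an angle of order $\delta$ per generation. This gains at fine scales, but loses $O(\delta)$ at the intermediate ones. Section \ref{sec:increments} shows that the loss occurs only for arcs with an endpoint in certain small discs. In Section \ref{sec:square} each disc is handed over to another part of the curve, at a total cost of $o(\delta)$.

\section{Preliminaries}\label{sec:prelim}

We write $|v|$ for the Euclidean norm. A {\em tile} is a triangle $(A,B;C)$ together with a time interval. Its {\em base} is $AB$, directed from $A$ to $B$, its {\em apex} is $C$, and its {\em legs} are $AC$ and $CB$. We use the same letter $T$ for a tile and its time interval. The length of this interval is $|T|$, and $\rho(T):=|T|^{1/2}$ is the {\em size} of $T$. The {\em ends} and the {\em midpoint} of a tile are those of its time interval.

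To {\em cut} a tile at a point $D$ of its base is to replace it by its {\em halves} $(A,C;D)$ and $(C,B;D)$, which receive the first and second halves of the time interval. If we keep cutting and the diameters tend to zero, we obtain a continuous curve. It maps each time interval onto its triangle $(A,B;C)$, sending the ends to $A$ and $B$ and the midpoint to $C$.

Let $S$ be the curve obtained from $A=(0,0)$, $B=(1,0)$, $C=(\frac12,\frac12)$ and the interval $[0,1]$ by always bisecting the base. All its tiles are isosceles right triangles, with base $\rho(T)$ and area $|T|/4$. On each of them $S$ is a similar copy of itself, and $S(1-t)$ is the mirror image of $S(t)$.

Now let $Q$ be a square whose sides, or whose diagonals, are parallel to the axes. A diagonal divides $Q$ into two tiles with oppositely directed bases. Give them the two halves of a circle $\TT$ of length $4\area(Q)$, and fill each by a copy of $S$. This defines a closed curve $f_0:\TT\to Q$. For $Q=[0,1]^2$ we have $\gamma_0(t)=f_0(4t)$.

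The two initial tiles have {\em level} $0$, their halves have level $1$, and so on. A {\em node} is an end of a tile, and its level is the lowest level of such a tile. The following description is immediate by induction on the level. Two tiles of equal level which meet at a node $u$ are mirror images in a common side issuing from $f_0(u)$. They lie in a right-angled {\em wedge} with vertex $f_0(u)$, which depends only on $u$ and is bisected by the common side. As the level increases, this side is alternately a leg and the base. When it is a leg, the two bases lie on the boundary rays of the wedge.

Let $[s,t]$ be an arc of length at most $|\TT|/2$, and let $u$ be a node of lowest level in it. Then $[s,u]$ and $[u,t]$ lie in two tiles of equal level meeting at $u$. Hence the vectors
\begin{equation}\label{eq:vw}
v:=f_0(s)-f_0(u),\qquad w:=f_0(t)-f_0(u)
\end{equation}
lie in opposite halves of a right-angled wedge, and
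\begin{equation}\label{eq:pyth}
|f_0(t)-f_0(s)|^2=|v|^2+|w|^2-2\ip vw\le|v|^2+|w|^2.
\end{equation}

The first lemma is well known; see \cite{NRS,Shchepin}.

\begin{lemma}\label{lem:euclid}
We have $|S(t)-S(s)|^2\le t-s$ for $s<t$, and likewise for $f_0$.
\end{lemma}

\begin{proof}
For $S$ and $s,t\in2^{-n}\mathbb Z$, use induction on $n$, applying \eqref{eq:pyth} when $s<\frac12<t$. Continuity gives all $s,t$. One more application of \eqref{eq:pyth} gives the claim for $f_0$ on arcs of length at most $|\TT|/2$. For longer arcs it is trivial, because $|\TT|/2$ is the squared diameter of $Q$.
\end{proof}

Along the base, equality holds only at powers of $2$. To quantify this, put $h(0):=0$ and
\[
h(x):=3a^2+(x-a)^2=x^2+2a(2a-x)\qquad\text{for } a<x\le2a,\quad a\in\{2^j:j\in\mathbb Z\}.
\]

\begin{lemma}\label{lem:h}
If $S(t)=(x,y)$, then $h(x)\le t\le4|S(t)|^2$.
\end{lemma}

\begin{proof}
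Let $a<x\le2a$ with $a$ a power of $2$. If $t\ge4a^2$, then $t\ge h(x)$. Otherwise $t$ belongs to the tile $[0,4a^2]$. During the first three quarters of this interval the first coordinate is at most $a$, and $S(3a^2)=(a,0)$. So $t-3a^2\ge(x-a)^2$ by Lemma \ref{lem:euclid}. For the upper bound we may assume $t\ge\frac12$, by self-similarity, and then $x\ge\frac12$.
\end{proof}

\section{Proof of Theorem \ref{thm:rotated}}\label{sec:rotated}

Take $Q=[0,1]^2$. Put $c_1:=\cos\frac\pi8$, $c_2:=\sin\frac\pi8$ and
\[
\lambda:=\cos^2\Big(\arctan\frac12-\frac\pi8\Big)=\frac12+\frac{7\sqrt2}{20}.
\]

\begin{lemma}\label{lem:gap}
For all $x,y\ge0$, we have $(c_1x+c_2y)^2\le\lambda\,(h(x)+h(y))$.
\end{lemma}

\begin{proof}
As $c_1>c_2$, we may assume $x\ge y$ and $x>0$. Let $F(x,y)$ be the right side minus the left side. On each interval $(a,2a]$ we have $h'(x)\le x$. Since $2c_1^2>1$ and $2c_2(c_1+c_2)=1$, it follows that
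\[
\partial_xF\le x-2c_1^2x\le0,\qquad \partial_yF\le y-2c_2(c_1+c_2)y=0 .
\]
So we may round $x$ up to a power of $2$, and then do the same for $y$ if $y>0$. Now $h(x)+h(y)=x^2+y^2$ and $y/x\in\{0,1,\frac12,\frac14,\dots\}$. Among the directions with these slopes, the closest to $\pi/8$ is $\arctan\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rotated}]
Let $\|v\|_*$ be the maximum of $\ip ve$ over the eight vectors $e=(\pm c_1,\pm c_2)$, $(\pm c_2,\pm c_1)$. This norm is invariant under rotation through $\pi/4$ and reflection in the axes. Moreover, $\|Rv\|_\infty\le\|v\|_*$ and $\|Rv\|_1\le\sqrt2\,\|v\|_*$. We claim that
\begin{equation}\label{eq:oct}
\|f_0(t)-f_0(s)\|_*^2\le\lambda(t-s).
\end{equation}
This holds when $[s,t]$ is a tile, because $c_1^2<\lambda$. It also holds when $t-s\ge|\TT|/2$, because the $\|\cdot\|_*$-diameter of $Q$ is attained on a diagonal. By the induction used for Lemma \ref{lem:euclid}, it remains to prove \eqref{eq:oct} assuming it for $[s,u]$ and $[u,t]$, with $u,v,w$ as in \eqref{eq:vw}.

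By symmetry and scaling, we may suppose that the two tiles at $u$ have the unit segments of the positive axes as bases, with $0\le v_2\le v_1$ and $0\le w_1\le w_2$. (If they share their base instead, reflect each in its leg not containing $f_0(u)$; the doubled triangles carry copies of $S$ that extend the given ones.) Lemma \ref{lem:h} gives $t-s\ge h(v_1)+h(w_2)$. Consider $\ip{v-w}e$.

If the coordinates of $e$ have equal signs, then so do $\ip ve$ and $\ip we$. If $e=(-c_1,c_2)$, then $\ip ve\le0$, and if $e=(-c_2,c_1)$, then $\ip we\ge0$. In these six cases $\ip{v-w}e\le\max\{\|v\|_*,\|w\|_*\}$, which suffices. In the other two cases $\ip{v-w}e$ is at most $c_1v_1+c_2w_2$ or $c_2v_1+c_1w_2$, and Lemma \ref{lem:gap} applies. This proves \eqref{eq:oct}, so $D_\infty(\gamma)\le4\lambda$ and $D_1(\gamma)\le8\lambda$.

Conversely, the increments of $S$ over $[0,\frac5{16}]$ and $[\frac{11}{16},1]$ are $(\frac12,\frac14)$ and $(\frac12,-\frac14)$, and
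\[
\|R(\tfrac12,\tfrac14)\|_1^2=2\lambda\cdot\tfrac5{16},\qquad
\|R(\tfrac12,-\tfrac14)\|_\infty^2=\lambda\cdot\tfrac5{16}.
\]
So both bounds are attained. Finally, rotation does not change $D_2$.
\end{proof}

\section{Nearly extremal arcs}\label{sec:arches}

Call a tile of $f_0$ {\em even} if its base is parallel to an axis, and {\em odd} otherwise. Even and odd levels alternate. A node is a {\em tip} if the bisector of its wedge is parallel to an axis, and a {\em corner} otherwise. Thus midpoints of even tiles are tips, and midpoints of odd tiles are corners.

An {\em arch} is the union of two consecutive odd tiles of equal level that share a leg. There are two kinds. An arch may be an even tile. Otherwise it is a {\em bridge}: it runs from the midpoint of an even tile to the midpoint of the next tile of that level, and these two {\em parents} meet at a tip and share their base. Both ends of a bridge are tips.

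Let $W=[\alpha,\beta]$ be an arch, and let $e$ be the unit vector in the direction of $f_0(\beta)-f_0(\alpha)$. It is parallel to an axis. We record what happens near $\beta$. The same statements hold near $\alpha$, with time reversed and $-e$ in place of $e$.
\begin{enumerate}[(a)]
\item Let $|t-\beta|\le|W|/2$, and suppose that $\beta$ is a tip or that $t\le\beta$. Then $f_0(t)-f_0(\beta)$ makes an angle of at most $\pi/4$ with $-e$, since at a tip the bisector of the wedge is $-e$. By Lemma \ref{lem:h},
\[
\ip{f_0(t)-f_0(\beta)}e\le-\sqrt{|t-\beta|/8}.
\]
\item Suppose $\beta$ is a corner. Then $W$ is a tile. The base of the next tile $U$ of that level is perpendicular to $e$ and points to the side on which the apex of $W$ lies. The triangle $U$ lies on the side of its base opposite to $e$.
\end{enumerate}

\begin{lemma}\label{lem:near}
For every $\tau>0$ there is an $\eta>0$ with the following property. If $s<t$ and $\|f_0(t)-f_0(s)\|_\infty^2\ge(1-\eta)(t-s)$, then there is an arch $[\alpha,\beta]$ with $|s-\alpha|+|t-\beta|\le\tau(\beta-\alpha)$.
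\end{lemma}

\begin{proof}
Suppose that $|S(t)|^2=t>0$ and that $S(t)$ lies on $AB$ or $AC$. Then $[0,t]$ is a tile. On $AB$ this follows from Lemma \ref{lem:h}. On $AC$ we have $t\le\frac12$, and the same argument applies to the first half of $S$.

We show next that $[s,t]$ is an arch if $\|f_0(t)-f_0(s)\|_\infty^2=t-s$. Here $t-s\le|\TT|/2$, and \eqref{eq:pyth} and Lemma \ref{lem:euclid} force $|v|^2=u-s$, $|w|^2=t-u$ and $\ip vw=0$. Also, $v-w$ is parallel to an axis. If $u=s$, then $w$ is parallel to an axis and so lies on a side of its tile. Thus $[s,t]$ is an even tile, and the case $u=t$ is the same. If $s<u<t$, then $v$ and $w$ lie on the boundary rays of the wedge, so they are the bases of tiles $[s,u]$ and $[u,t]$. Since $v-w$ is parallel to an axis, these bases are diagonal and of equal length. So $[s,t]$ is an arch.

The lemma now follows by compactness. The arcs of length at least $|\TT|/8$ form a compact family. A shorter arc lies in two consecutive tiles of equal level, each of length between $t-s$ and $2(t-s)$. Up to translation and scaling, the restriction of $f_0$ to two such tiles is one of finitely many curves.
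\end{proof}

\section{A deformation of Sierpi\'nski's curve}\label{sec:deform}

Two rounds of cuts divide an even tile $T=(A,B;C)$ into its {\em quarters}
\[
T_1=(A,D;E),\quad T_2=(D,C;E),\quad T_3=(C,D;F),\quad T_4=(D,B;F);
\]
see Figure \ref{fig}. We call $DE$ and $DF$ the {\em walls} of $T$. Each wall is the base of two odd tiles, which lie on opposite sides of it and have opposite directions. We orient $f_0$ so that every even tile has its apex to the left of its base.

\begin{figure}[h]
\begin{center}
\begin{picture}(180,108)(-10,-14)
\put(0,0){\line(1,0){160}}
\put(0,0){\line(1,1){80}}
\put(160,0){\line(-1,1){80}}
\put(80,0){\line(0,1){80}}
\thicklines
\put(80,0){\line(-1,1){40}}
\put(80,0){\line(1,1){40}}
\put(-10,-11){$A$}\put(161,-11){$B$}\put(75,84){$C$}\put(75,-13){$D$}
\put(27,42){$E$}\put(123,42){$F$}
\put(34,11){$T_1$}\put(59,36){$T_2$}\put(89,36){$T_3$}\put(114,11){$T_4$}
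\end{picture}
\end{center}
\caption{The quarters and walls of an even tile.}
\label{fig}
\end{figure}

Fix an even tile $T$ and let $\Omega:=(T_1)_4$. Both ends of $\Omega$ are corners, and both its legs lie on walls. Scale $Q$ so that $|\Omega|=1$. The even tiles in $\Omega$ of length $4^{-n}$ form {\em generation} $n$.

Let $k$ be a large integer, and put
\[
\theta:=3\cdot2^{-k},\quad N:=\lfloor\theta^{-3/2}\rfloor,\quad \delta:=\frac{8\theta}N,\quad J:=2k,\quad \eps:=500\,\delta,\quad M:=30000.
\]
Thus $\delta\asymp\theta^{5/2}$ and $2^J\asymp\theta^{-2}$. All statements below are for sufficiently large $k$. The symbols $O$ and $o$ refer to $k\to\infty$, and are uniform over tiles and times.

We now change the cuts inside $\Omega$. The time intervals stay the same, and so does the meaning of the words even, odd, tip, corner and arch. An even tile $(A,B;C)$ has {\em type} $(b,l,r)$ if $AB$, $AC$ and $CB$ are turned counterclockwise through $b\delta$, $l\delta$ and $r\delta$ from their directions for $f_0$. The tile $\Omega$ has type $(0,0,0)$. In a tile of generation $n<N$ and type $(b,l,r)$, choose $D,E,F$ so that $CD$, $DE$ and $DF$ are turned through $(l+M)\delta$, $p\delta$ and $q\delta$, where
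\[
(p,q):=\begin{cases}(r,\,l)&\text{if $l>r$ or $n=0$},\\ (l-1,\,r+2)&\text{otherwise.}\end{cases}
\]
The quarters then have types
\begin{equation}\label{eq:types}
(b,l,p),\qquad(l+M,p,l),\qquad(l+M,r,q),\qquad(b,q,r).
\end{equation}
From generation $N$ on, we bisect all bases again, so each tile of generation $N$ is filled by an affine image of $S$.

The large constant $M$ makes the cuts unequal, as in P\'olya's curve \cite{Polya}. The unequal steps $-1$ and $+2$ make the tiles turn.

\begin{lemma}\label{lem:shape}
The construction is well defined, and the angles of all tiles differ by $O(\delta)$ from those for $f_0$. Moreover:
\begin{enumerate}[(i)]
\item The apex angle is $\pi/2$ in generations $0$ and $1$. In generations $2,\dots,N$ it is within $2\delta$ of $\pi/2$, and for first and fourth quarters it is at most $\pi/2-\delta$.
\item If a tile of generation $n<N$ does not have its base on the base of $\Omega$, then the apex angles of its halves are within $6\delta$ of $\pi/2$.
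\item In generations $n<N$, the ratios $AD/AB$, $AE/AC$ and $CF/CB$ are $\frac12+O(\delta)$, and the last two are at least $\frac12+\frac14M\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tile of type $(b,l,r)$ has angles $\frac\pi4+(l-b)\delta$, $\frac\pi4+(b-r)\delta$ and $\frac\pi2+(r-l)\delta$ at $A$, $B$ and $C$. In generations $0$ and $1$ we have $l=r=0$. Afterwards \eqref{eq:types} gives $l-r\in\{1,2\}$ for first and fourth quarters, and $r-l\in\{1,2\}$ for the others. This proves (i).

A second or third quarter has $|b-l-M|\le2$. Passing to a first quarter leaves $b-l$ unchanged. Passing to a fourth quarter leaves it unchanged if $l>r$, and otherwise lowers it by at most $4$; after such a change, $l>r$ holds along the base. Hence $|b-l-M|\le6$, except on the base of $\Omega$, where $b-l\in\{0,-2\}$. The angles at $D$ are $\frac\pi2\pm(b-l-M)\delta$, which gives (ii). These bounds also control all the angles down to generation $N$. Each affine map used after that is within $O(\delta)$ of a similarity, in the relative sense, so the later angles are controlled as well.

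Finally, the law of sines and $\sqrt2\sin(\frac\pi4+x)=1+x+O(x^2)$ give, up to $O(\delta^2)$,
\begin{gather*}
\frac{AD}{AB}=\frac12+\frac{M+b-r}2\,\delta,\qquad
\frac{AE}{AC}=\frac12+\frac{M+b-p}2\,\delta,\\
\frac{CF}{CB}=\frac12+\frac{M+b+l-r-q}2\,\delta.
\end{gather*}
The three numerators are bounded and at least $M-8$. This proves (iii), and shows inductively that $D,E,F$ lie on the required sides.
\end{proof}

Let $f:\TT\to Q$ be the resulting curve. It is onto, and $f=f_0$ outside $\Omega$. Let $m$ be the measure on $\TT$ with $m(T)=4\area f(T)$ for every tile $T$. By Lemma \ref{lem:shape}(iii), $m$ has density $1+O(N\delta)=1+O(\theta)$. By the law of sines, a tile $T$ with apex angle $\frac\pi2+x$ satisfies
\begin{equation}\label{eq:base}
(\text{length of base})^2=\big(1+x+O(\delta^2)\big)\,m(T).
\end{equation}
All entries of all types are $O(N)$. So the base vector of any tile $T$ differs from that for $f_0$ by $O(\theta\rho(T))$. Up to its endpoints, an arc is a union of nonoverlapping tiles, at most two of each level. Summing over them gives
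\begin{equation}\label{eq:compare}
f(t)-f(s)=f_0(t)-f_0(s)+O\big(\theta\sqrt{t-s}\big).
\end{equation}

We next set aside the tiles with atypical digit frequencies, and those that cling to the boundary of a distant ancestor. Similar distinctions are made in the study of pointwise regularity of such curves by Lax \cite{Lax} and Allaart \cite{Allaart}. Call a tile of generation $n\in[J,N]$ {\em marginal} if its triangle touches the boundary of its ancestor of generation $n-J$. Call a tile of generation $N$ {\em stray} if $|\frac12(l+r)\delta-\theta|>\theta/20$. Let $\BB$ be the union of the time intervals of all marginal and stray tiles.

\begin{lemma}\label{lem:bad}
We have $m(\BB)=o(1)$.
\end{lemma}

\begin{proof}
The marginal tiles of generation $n$ lie within $O(2^{-n})$ of the boundaries of triangles of size $2^{J-n}$. Their total area is therefore $O(2^{-J})$, and $N2^{-J}\to0$.

For a uniformly random time in $\Omega$, the successive choices of a quarter are independent and uniform. For $n\ge2$, if the tile of generation $n$ is a first or fourth quarter, then $l+r$ does not change in the next step. Otherwise it changes by $l-r-1$ or $r-l+2$ with equal probabilities, so by $\frac12$ on average. Hence in generation $N$, the sum $l+r$ equals half the number of second and third quarters chosen, plus a martingale with bounded increments, plus $O(1)$. By Chebyshev's inequality, $(l+r)/N\to\frac14$ in probability. Since $N\delta/8=\theta$, the stray tiles have measure $o(1)$.
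\end{proof}

\section{Increments of the deformed curve}\label{sec:increments}

Let $K$ be a large constant, fixed in Case 2 below. Define a measure $\mu$ on $\TT$ by
\[
\frac{d\mu}{dm}:=\begin{cases}1+K\delta&\text{on }\BB,\\ 1-\delta/2&\text{on }\Omega_1\setminus\BB,\\ 1+\theta^{11/4}&\text{elsewhere.}\end{cases}
\]
It has density $1+O(\theta)$ with respect to length. By Lemma \ref{lem:bad}, and since $\theta^{11/4}=o(\delta)$,
\begin{equation}\label{eq:total}
\mu(\TT)=4\area(Q)-\big(\tfrac18+o(1)\big)\delta.
\end{equation}
Open the circle $\TT$ at the midpoint of $\Omega_1$, and call the resulting interval $I$. A tile is {\em marked} if it belongs to one of the generations $1,\dots,N-1$ and is not marginal.

\begin{proposition}\label{prop:main}
Let $s<t$ be points of $I$.
\begin{enumerate}[(i)]
\item We have $\|f(t)-f(s)\|_\infty^2\le\mu([s,t])+10\delta(t-s)$.
\item Suppose that $f(s)$ and $f(t)$ are at distance at least $\eps\rho(T)/2$ from the apex of every marked tile $T$ with $\rho(T)\ge\frac12\sqrt{t-s}$. Then $\|f(t)-f(s)\|_\infty^2\le\mu([s,t])$.
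\end{enumerate}
\end{proposition}

\begin{proof}
Let $X:=\|f(t)-f(s)\|_\infty^2-\mu([s,t])$, and assume $X>0$. By \eqref{eq:compare}, Lemma \ref{lem:near} applies with $\tau=1/(100|\TT|)$. It gives an arch $W=[\alpha,\beta]$ close to $[s,t]$. This arch does not contain $\Omega_1$, since the midpoint of $\Omega_1$ is not interior to $[s,t]$.

We rescale time and space so that $|W|=1$, keeping the original names of the generations. Let $e$ be as in Section \ref{sec:arches}. Put $V:=f(\beta)-f(\alpha)$, and let $\varphi=O(\theta)$ be the angle from $e$ to $V$.

\medskip
{\em Step 1: the ends of the arch.} Put
\[
z_\alpha:=\ip{f(\alpha)-f(s)}e,\qquad z_\beta:=\ip{f(t)-f(\beta)}e.
\]
Let $\mu_\alpha$ and $\mu_\beta$ be the signed $\mu$-measures from $s$ to $\alpha$ and from $\beta$ to $t$. The numbers $d_\alpha:=\sqrt{|s-\alpha|}$ and $d_\beta:=\sqrt{|t-\beta|}$ are at most $\frac1{10}$. Hence $\|f(t)-f(s)\|_\infty=\ip{f(t)-f(s)}e$, and
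\begin{equation}\label{eq:X}
X=|V|^2\cos^2\varphi-\mu(W)+(\Lambda z_\alpha-\mu_\alpha)+(\Lambda z_\beta-\mu_\beta),
\end{equation}
where $\Lambda:=2|V|\cos\varphi+z_\alpha+z_\beta$. By (a), (b) and \eqref{eq:compare}, both $z_\alpha$ and $z_\beta$ are at most $O(\theta)$. So $\frac32\le\Lambda\le2+O(\theta)$.

If $\beta$ is a tip or $t\le\beta$, then (a) and \eqref{eq:compare} give $z_\beta\le-d_\beta/3$. Thus
\begin{equation}\label{eq:tip}
\Lambda z_\beta-\mu_\beta\le-d_\beta/2+2d_\beta^2\le-d_\beta/4.
\end{equation}

Otherwise $t$ lies in the tile $U$ of (b). Let $\psi_\beta=O(\theta)$ be the angle by which the base of $f(U)$ leans towards $e$, and let $\psi_\beta^+$ be its positive part. Let $\xi$ be the coordinate of $f_0(t)-f_0(\beta)$ along the base of $f_0(U)$. Lemma \ref{lem:h} gives $\xi^2\le h(\xi)\le d_\beta^2$. The corresponding coordinate for $f$ is $\xi+O(\theta d_\beta)$, and $f(U)$ lies on the side of its base opposite to $e$. So $z_\beta\le\psi_\beta^+(\xi+O(\theta d_\beta))$, and
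\[
\Lambda z_\beta-\mu_\beta\le2\psi_\beta^+\xi-d_\beta^2+O(\theta^2d_\beta+\theta d_\beta^2).
\]
The right side is negative unless $d_\beta=O(\theta)$. Therefore
\begin{equation}\label{eq:corner}
\Lambda z_\beta-\mu_\beta\le H(\psi_\beta^+)+O(\theta^3),\qquad\text{where } H(\psi):=\sup_{\xi\ge0}\big(2\psi\xi-h(\xi)\big).
\end{equation}
The function $H$ is nondecreasing, and $0\le H(\psi)\le\psi^2$.

The same estimates hold at $\alpha$. At a corner, the bases of the two even tiles meet at an angle $\frac\pi2+O(\delta)$: either the angle is undeformed, or it is the apex angle of an odd tile. So, whenever these angles are defined, $\psi_\alpha=\varphi+O(\delta)$ and $\psi_\beta=-\varphi+O(\delta)$. Thus at most one end contributes more than $O(\theta^3)$ in \eqref{eq:corner}. Note also that $|V|^2\cos^2\varphi=|V|^2-\varphi^2+O(\theta^3)$ and $\theta\delta=O(\theta^3)$. Combining \eqref{eq:X}--\eqref{eq:corner}, we obtain
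\begin{equation}\label{eq:key}
X\le|V|^2-\mu(W)-\big(\psi^2-H(\psi)\big)-\frac d4+O(\theta^3).
\end{equation}
Here $\psi=|\varphi|+O(\delta)$, and $d$ is the sum of those of $d_\alpha,d_\beta$ that belong to tips.

\medskip
{\em Step 2: the chord of the arch.} We claim that
\begin{equation}\label{eq:chord}
|V|^2\le(1+O(\delta))\,m(W).
\end{equation}
For a tile this is \eqref{eq:base}. For a bridge, let $x$ and $y$ be the lengths of the bases of its two odd tiles. These bases meet at an angle $\frac\pi2+\omega$, which is either undeformed or the apex angle of an even tile containing $W$. So $\omega=O(\delta)$ and $|V|^2\le(1+|\omega|)(x^2+y^2)$, and we apply \eqref{eq:base} to $x$ and $y$.

The midpoint of an arch is a tip, while the ends of $\Omega$ are corners. As $W$ does not contain $\Omega$, it either lies in $\Omega$ or does not overlap $\Omega$. In the first case, let $n$ be the generation of $W$ or, for a bridge, of its parents. If $n<N$, the preceding argument and Lemma \ref{lem:shape}(i),(ii) give the explicit bound
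\begin{equation}\label{eq:nine}
|V|^2\le(1+9\delta)\,m(W).
\end{equation}
Indeed, the parents of a bridge in $\Omega$ share their base, which is therefore not on the base of $\Omega$.

\medskip
{\em Step 3: conclusion.} We distinguish four cases, assuming in each that the earlier ones do not apply.

{\em Case 1.} Suppose $W$ does not overlap $\Omega$, or is one of $\Omega_2,\Omega_3,\Omega_4$. Then $|V|^2=(1+O(\delta^2))m(W)$ and $\mu(W)\ge(1+\theta^{11/4})m(W)$. So \eqref{eq:key} gives $X<0$, a contradiction.

{\em Case 2.} Suppose $W\subset\BB$. We take $K$ to exceed the constant in \eqref{eq:chord} by $1$. Since $\theta^3=o(\delta)$, again $X<0$.

{\em Case 3.} Suppose $n\ge N$. Then $W$ overlaps a tile $T$ of generation $N$ which is neither marginal nor stray. Let $(b,l,r)$ be its type, and let $T^*$ be its ancestor of generation $N-J$. Both neighbors of $T$ in time lie in $T^*$, and hence so does $W$.

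Inside $T^*$, the bases of tiles of a given level have equal lengths up to a factor $1+O(J\delta)$. All of them are turned through $\frac12(l+r)\delta+O(J\delta)$. As $V$ is a sum of two such bases, $\varphi=\frac12(l+r)\delta+o(\theta)$. So $1.4a\le\psi\le1.6a$, where $a:=2\theta/3$ is a power of $2$. For every $\xi\ge0$ we have
\[
\psi^2-\big(2\psi\xi-h(\xi)\big)=(\psi-\xi)^2+\big(h(\xi)-\xi^2\big)\ge a^2/25,
\]
because either $|\psi-\xi|\ge a/5$, or $1.2a<\xi<1.8a$ and $h(\xi)-\xi^2\ge0.4a^2$. Thus $\psi^2-H(\psi)\ge a^2/25$. Since $\delta=o(\theta^2)$, \eqref{eq:key} and \eqref{eq:chord} give $X<0$.

{\em Case 4.} Suppose $n<N$. As $\mu(W)\ge(1-\delta/2)m(W)$, \eqref{eq:key} and \eqref{eq:nine} give
\[
X\le(9.5+o(1))\delta-d/4.
\]
Since $t-s\ge0.99$, this proves (i). For (ii), note that $W$ is a bridge with $n\ge1$ or a tile with $n\ge2$. If it is a first or fourth quarter, then $|V|^2\le(1-\delta+O(\delta^2))m(W)$ by Lemma \ref{lem:shape}(i), and $X<0$.

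Otherwise an end of $W$ is the midpoint of a marked tile $T$ with $\rho(T)\ge1$. For a second or third quarter, $T$ is the parent, which is not marginal because $W\not\subset\BB$. For a bridge, at least one parent is not marginal for the same reason. Say that this end is $\beta$. It is a tip, and $f(\beta)$ is the apex of $T$. The hypothesis of (ii) gives $\eps/2\le|f(t)-f(\beta)|\le2d_\beta$. So $d/4\ge\eps/16>10\delta$, and $X<0$. This contradiction proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:square}}\label{sec:square}

It remains to deal with the points near the apexes of marked tiles. Each such apex lies on a wall. The next lemma says that the curve on the other side of the wall passes the apex quickly, in a diagonal direction.

\begin{lemma}\label{lem:slip}
Let $T$ be a marked tile with apex $E$ and size $\rho$. There are a number $\sigma=\sigma(T)$ with $15\eps\rho\le\sigma\le\rho$, and times $u=u(T),u^+,u^-\in I$, such that
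\[
f(u)=E,\qquad|f(u^\pm)-E|=\sigma/2,\qquad|u^\pm-u|=O(\sigma^2).
\]
For each unit vector $e$ parallel to an axis, one of the two numbers $\ip{f(u^\pm)-E}e$ is at least $\sigma/3$. Moreover,
\begin{equation}\label{eq:sum}
\sum_{T\ \mathrm{marked}}\rho(T)\sigma(T)=o(1).
\end{equation}
\end{lemma}

\begin{proof}
The tile $T$ is a half of an odd tile $P$, whose base is cut at $E$. The legs of $\Omega$ lie on walls, and each leg of a quarter is a wall or part of a leg of the parent. So the base of $P$ lies on a wall, say of length $\ell$. Since $T$ is not marginal, $\ell=O(2^J\rho)$.

The odd tiles along the wall subdivide it repeatedly, independently on its two sides. Those on the side of $P$ are directed like $P$, and those on the other side are directed oppositely. Measure length along the wall in the direction of $P$. Index the cut points on each side by the dyadic rationals $j\in[0,1]$ in increasing order. Call them $x_j$ on the side of $P$ and $y_j$ on the other side.

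Down to the level of $P$, every cut either bisects a base or is governed by Lemma \ref{lem:shape}(iii). So each new $x_j$ is at least the average of its two neighbors, and each new $y_j$ is at most the average of its two neighbors. At the $i$th subdivision, the deviations from these averages are $O(\delta2^{-i}\ell)$. By induction, $0\le x_j-y_j=O(\delta\ell)$.

Let $E=x_j$, and put $E':=y_j$ and $\sigma:=x_j-y_j$. The base of $P$ is longer than $\rho$, so Lemma \ref{lem:shape}(iii) gives $\sigma\ge M\delta\rho/4=15\eps\rho$. On the other hand, $\sigma=O(\delta2^J\rho)=o(\rho)$.

On the other side of the wall, $E'$ is an endpoint of the bases of two odd tiles of size $\rho/\sqrt2$. One of these bases, that of $P'$ say, contains $E$ and the two points of the wall at distance $\sigma/2$ from $E$. Choose $u,u^\pm\in P'$ to be preimages of these three points. By Lemma \ref{lem:h} and \eqref{eq:compare}, they are within $O(\sigma^2)$ of the end of $P'$ which is mapped to $E'$. Since $|P'|\le\frac18$, the midpoint of $\Omega_1$ is not interior to $P'$, so these times are also close in $I$. The wall is within an angle $O(\theta)$ of a diagonal direction, which gives the bound $\sigma/3$.

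Finally, the marked tiles belonging to a given wall come from $O(J)$ generations, and in each generation their sizes add up to $O(\ell)$. They contribute $O(J\delta\ell^2)$ to \eqref{eq:sum}. The walls of one generation satisfy $\sum\ell^2=O(1)$. So the whole sum is $O(NJ\delta)=O(J\theta)=o(1)$.
\end{proof}

For each marked tile $T$, let $Z_T$ be the closed disc of radius $\eps\rho(T)$ about its apex. We attach a time $t$ and two numbers $\rho,\sigma$ to every $y\in Q$. If $y$ lies in some disc, assign it to a disc $Z_T$ of largest radius containing it, and take $t=u(T)$, $\rho=\rho(T)$, $\sigma=\sigma(T)$. Otherwise take any $t\in I$ with $f(t)=y$, and $\rho=\sigma=0$. Write $\mu(t,t')$ for the measure of the subinterval of $I$ between $t$ and $t'$.

\begin{lemma}\label{lem:points}
There is a constant $C$, independent of $k$, such that any two points $y,y'\in Q$, with data $(t,\rho,\sigma)$ and $(t',\rho',\sigma')$, satisfy
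\[
\|y'-y\|_\infty^2\le\mu(t,t')+C\delta(\rho\sigma+\rho'\sigma').
\]
\end{lemma}

\begin{proof}
Put $L:=\sqrt{|t'-t|}$ and $Y:=\|y'-y\|_\infty=\ip{y'-y}e$, where the unit vector $e$ is parallel to an axis. We may assume $Y^2>\mu(t,t')$, so that $Y\ge L/2$. Let $\kappa>0$ be a small constant. Call $y$ {\em fine} if $\sigma\le\kappa L$ and {\em coarse} otherwise, and likewise for $y'$.

If $y$ is fine and $\sigma>0$, let $t_1$ be the time $u^\pm$ given by Lemma \ref{lem:slip} for the vector $-e$. Otherwise let $t_1:=t$. Then $\ip{y-f(t_1)}e$ is at least $\sigma/3-\eps\rho\ge\sigma/4$ if $y$ is fine, and at least $-\eps\rho$ if $y$ is coarse. Define $t_1'$ in the same way, using $e$.

Let $\Sigma$ be the sum of the numbers $\sigma$ over the fine points among $y,y'$. Let $\Gamma$ be the sum of the numbers $\eps\rho$ over the coarse ones. Then
\[
Y_1:=\|f(t_1')-f(t_1)\|_\infty\ge Y+\Sigma/4-\Gamma.
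\]
The times have moved by $O(\Sigma^2)$, and $\Sigma\le2\kappa L$. So we can fix $\kappa$, independently of $k$, such that $L_1:=\sqrt{|t_1'-t_1|}$ lies between $0.99L$ and $1.01L$, and $\mu(t_1,t_1')\le\mu(t,t')+L\Sigma/8$. Then $Y_1\le2L$, and
\[
Y^2+L\Sigma/4\le(Y+\Sigma/4)^2\le Y_1^2+4L\Gamma+\Gamma^2.
\]
A coarse point has $L<\sigma/\kappa$ and $\eps\rho\le\sigma$. Therefore
\begin{equation}\label{eq:last}
Y^2\le\mu(t,t')+\big(Y_1^2-\mu(t_1,t_1')\big)-L\Sigma/8+O\big(\delta(\rho\sigma+\rho'\sigma')\big).
\end{equation}

By Proposition \ref{prop:main}(i), $Y_1^2-\mu(t_1,t_1')\le11\delta L^2$. If one of the points is coarse, this is absorbed by the last term of \eqref{eq:last}, since $\sigma\le\rho$. If $\Sigma\ge100\delta L$, it is cancelled by $L\Sigma/8$.

There remains the case in which both points are fine and $\sigma,\sigma'<100\delta L$. Then $\rho\le\sigma/(15\eps)<L/75$. Let $T$ be a marked tile with $\rho(T)\ge L_1/2$. As $\rho(T)>\rho$, the point $y$ is not in $Z_T$. Also,
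\[
|f(t_1)-y|\le\sigma<100\delta L\le\eps\rho(T)/2.
\]
So $f(t_1)$ is at distance at least $\eps\rho(T)/2$ from the apex of $T$, and the same holds for $f(t_1')$. Proposition \ref{prop:main}(ii) gives $Y_1^2\le\mu(t_1,t_1')$, and the lemma follows from \eqref{eq:last}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Reparametrize $I$ so that $\mu$ becomes length. For each marked tile $T$, insert at $u(T)$ a new interval consisting of three parts, of lengths
\[
C\delta\rho(T)\sigma(T),\qquad25\eps^2\rho(T)^2,\qquad C\delta\rho(T)\sigma(T).
\]
Intervals inserted at the same time are placed one after another. Since $\eps\rho(T)\le\sigma(T)$, their total length is $o(\delta)$ by \eqref{eq:sum}. In view of \eqref{eq:total}, we can fix $k$ so large that the enlarged interval $[0,\mathcal L]$ satisfies
\[
\mathcal L<4\area(Q).
\]

Define $\iota:Q\to[0,\mathcal L]$ as follows. If $y$ lies in no disc, $\iota(y)$ is the position of its time $t$, placed before any intervals inserted at $t$. The disc $Z_T$ lies in an isosceles right triangle with base $5\eps\rho(T)$. Fill this triangle by a copy of $S$ defined on the middle part of the interval inserted for $T$. If $y$ is assigned to $Z_T$, let $\iota(y)$ be a preimage of $y$ under this copy. Then
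\[
\|y'-y\|_\infty^2\le|\iota(y')-\iota(y)|\qquad\text{for all }y,y'\in Q.
\]
This follows from Lemma \ref{lem:euclid} if both points are assigned to the same disc, and from Lemma \ref{lem:points} otherwise.

Thus $\iota$ is injective. Extend each coordinate of its inverse by McShane's formula \cite{McShane},
\[
g_i(t):=\inf_{y\in Q}\Big(y_i+\sqrt{|t-\iota(y)|}\Big),\qquad i=1,2.
\]
The curve $g=(g_1,g_2)$ on $[0,\mathcal L]$ satisfies $g(\iota(y))=y$ and $\|g(t)-g(s)\|_\infty^2\le|t-s|$. By scaling, such a curve exists for a square $Q$ of any size, in either of the two positions allowed in Section \ref{sec:prelim}.

Let $\Pi:\RR^2\to[0,1]^2$ truncate each coordinate to $[0,1]$. This map increases neither $\ell_\infty$- nor $\ell_1$-distances. Taking $Q=[0,1]^2$, we find that $\gamma(t):=\Pi(g(\mathcal Lt))$ maps $[0,1]$ onto $[0,1]^2$, with $D_\infty(\gamma)\le\mathcal L<4$.

For the Manhattan norm, let $\Phi(x,y):=(x+y,x-y)$, so that $\|\Phi v\|_\infty=\|v\|_1$. Take $Q=\Phi([0,1]^2)$, which has area $2$ and diagonals parallel to the axes. Then $\gamma'(t):=\Pi(\Phi^{-1}g(\mathcal Lt))$ maps $[0,1]$ onto $[0,1]^2$, with $D_1(\gamma')\le\mathcal L<8$.
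\end{proof}

\end{document}
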